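\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\BCH}{\mathrm{BCH}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\td}{\operatorname{trdeg}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The exact generalized covering radii of long binary primitive double-error-correcting BCH codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xiong and Yip showed that the $t$-th generalized covering radius of the binary primitive double-error-correcting BCH code $\BCH(2,m)$ is either $2t$ or $2t+1$ when $m$ is large compared with $t$. We prove that it equals $2t+1$ for every $t$, as soon as $m\ge 10t\,3^t4^{t^2}$. The proof shows that the polynomial systems governing coverings by $2t$ columns have independent symmetric Galois groups, so they can all be unsolvable at once. We also prove that the upper bound $2t+1$ holds for all $t\ge1$ and $m\ge3$, apart from the known exception $(t,m)=(2,4)$.
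\end{abstract}

\section{Introduction}

The covering radius of a linear code is the least $r$ such that every syndrome is a combination of $r$ columns of a parity-check matrix. Motivated by linear queries to databases, Elimelech, Firer and Schwartz \cite{EFS} asked the same question for several syndromes at once. The $t$-th \emph{generalized covering radius} (GCR) $\rho_t$ is the least $r$ such that any $t$ syndromes lie in the span of a single set of $r$ columns.

For the double-error-correcting code $\BCH(2,m)$ of length $2^m-1$, the value $\rho_1=3$ is classical \cite{GPZ}. Yohananov and Schwartz \cite{YS} proved that $\rho_2=5$, except that $\rho_2=6$ for $m=4$. \"Ozbudak and \"Ozt\"urk \cite{OO} proved that $\rho_3=7$ for even $m\ge8$ and $\rho_3\in\{6,7\}$ for odd $m\ge9$. For general $t\ge2$, Xiong and Yip \cite{XY} obtained
\begin{equation}\label{eq:XY}
2t\le\rho_t(\BCH(2,m))\le 2t+1,
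\end{equation}
the lower bound for $m\ge t(2t-1)$ and the upper bound for $m\ge 2t+3+2\log_2(t-1)$.

Belinsky and Zabokritskiy \cite{BZ} and Xiong, Yip and Zullo \cite{XYZ} have since treated codes correcting $e$ errors. Their bounds $et\le\rho_t\le(t+1)e-1$ for large $m$ reduce to \eqref{eq:XY} when $e=2$. To our knowledge, the choice between the two values in \eqref{eq:XY} has remained open for $t=3$ with $m$ odd, and for every $t\ge4$. Counting parameters cannot decide it, because $2t$ columns carry exactly as many parameters as $t$ syndromes.

We make two contributions.
\begin{itemize}
\item \textbf{The exact value for large $m$.} For every $t\ge1$ and every $m\ge 10t\,3^t4^{t^2}$,
\[\rho_t(\BCH(2,m))=2t+1\]
(Theorem~\ref{thm:lower} and Corollary~\ref{cor:main}).
\item \textbf{The upper bound for all $m$.} The inequality $\rho_t(\BCH(2,m))\le2t+1$ holds for all $t\ge1$ and $m\ge3$ with $(t,m)\ne(2,4)$ (Theorem~\ref{thm:upper}).
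\end{itemize}

For the lower bound we attach a polynomial system to each minimal way of covering $n$ syndromes by $2n$ columns, and determine the joint Galois group of all these systems. We use the familiar route to a symmetric group, through double transitivity and a transposition \cite{Harris}, and the classical link between Galois groups and value sets \cite{Cohen}. Galois groups were applied to upper bounds on GCR in \cite{BZ}, and explicit Lang--Weil estimates in \cite{BZ,XYZ}. The main difficulty is to recover a ramification point from the tangent hyperplane of the branch locus. The usual argument can fail in characteristic two. We show that it fails only for self-dual codes, and treat those separately.

Section~\ref{sec:pre} fixes notation. Section~\ref{sec:bal} studies the codes that describe minimal coverings. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the lower and upper bounds, and Section~\ref{sec:con} concludes.

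\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

Throughout, $m\ge3$, $q=2^m$, $F=\F_q$, $\tr$ is the absolute trace of $F$, and $\psi=(-1)^{\tr}$. We write $k$ for the algebraic closure of $\F_2$.

Products, quotients and powers of vectors are taken coordinatewise. The standard bilinear form is $\ip{\cdot}{\cdot}$, the all-one vector is $\one$, and $u\propto u'$ means that $u$ is a scalar multiple of $u'$. A binary code $D\subseteq\F_2^E$ and its span over a field of characteristic two are denoted by the same letter. Thus $u\in D$ implies $u^2\in D$. For $U\subseteq E$, let $D|_U$ be the projection to $U$, let $\rk(U)=\dim D|_U$, and let $D_U$ be the subcode vanishing on $U$.

Points of varieties may have coordinates in any extension of $k$, and $\td$ is the transcendence degree over $k$. A point of an irreducible variety is \emph{generic} if its transcendence degree equals the dimension. Any two generic points are conjugate over $k$. We call $(\gamma,\delta)$ a \emph{generic pair} of $D$ if $[\gamma:\delta]$ is a generic point of $\PP(D\oplus D)$.

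\subsection{Generalized Covering Radii of BCH Codes}

Put $\vv(x)=(x,x^3)$. The parity-check columns of $\BCH(2,m)$ are the $\vv(x)$ with $x\in F^*$, and they span $F^2$ over $\F_2$. For an $\F_2$-subspace $S\subseteq F^2$, let $\rho(S)$ be the least number of columns whose span contains $S$. Then (see \cite{EFS,YS})
\[\rho_t\triangleq\rho_t(\BCH(2,m))=\max_{\dim S\le t}\rho(S)\le 2m.\]
Let $\Sigma=\{\vv(y)+\vv(z):y,z\in F\}$. The following criterion is from \cite{XY}.

\begin{lem}\label{lem:trace}
Let $s=(a,b)\in F^2$ and $c=a^3+b$. If $c=0$, then $s+\vv(x)\in\Sigma$ for all $x\in F$. If $c\ne0$, then $s+\vv(x)\in\Sigma$ if and only if $x\ne a$ and $\tr\big(c/(x+a)^3\big)=0$.
\end{lem}
\begin{proof}
A nonzero $(a',b')$ lies in $\Sigma$ exactly when $a'\ne0$ and $\tr(1+b'/a'^3)=0$. Moreover $1+(b+x^3)/(a+x)^3=c/(a+x)^3+z^2+z$ with $z=a/(a+x)$.
\end{proof}

\subsection{Character Sums and Point Counts}

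\begin{lem}[Weil's bound; \cite{Carlitz}; \cite{CP}]\label{lem:sums}
\begin{itemize}
\item[(i)] If $(c,c')\in F^2$ is nonzero, then $|\sum_{x\in F}\psi(cx^3+c'x)|\le2\sqrt q$.
\item[(ii)] For $c\ne0$, the sum $\sum_{x\in F}\psi(cx^3)$ is $0$ if $m$ is odd, and is $(-2)^{m/2}$ or $(-2)^{m/2+1}$ if $m$ is even.
\item[(iii)] If $f=\sum_{i=1}^jc_i/(X+a_i)^3$ with distinct $a_i\in F$ and $c_i\in F^*$, then $|\sum_{x\ne a_1,\dots,a_j}\psi(f(x))|\le1+(4j-2)\sqrt q$.
\end{itemize}
\end{lem}

\begin{lem}[{\cite[Theorem 7.1]{CM}}]\label{lem:CM}
Let $V$ be an absolutely irreducible affine variety over $F$ of dimension $r>0$ and degree $d$. If $q>2(r+1)d^2$, then
\[\big||V(F)|-q^r\big|\le(d-1)(d-2)q^{r-1/2}+5d^{13/3}q^{r-1}.\]
\end{lem}

\section{Balanced codes}\label{sec:bal}

\subsection{A Determinantal Hypersurface}

We call a binary code $D\subseteq\F_2^E$ of dimension $n\ge1$ \emph{balanced} if
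\[|E|=2n\quad\text{and}\quad |U|<2\rk(U)\ \text{ whenever }\emptyset\ne U\subsetneq E.\]
For graphic matroids this is the count describing circuits in plane rigidity theory \cite{LY}, from which we also borrow the word ``stress'' below. We record three elementary facts.
\begin{itemize}
\item The dual of a balanced code is balanced, since $U$ has rank $|U|-n+\rk(E\setminus U)$ with respect to $D^\perp$.
\item If $n=1$, then $D=\{00,11\}$. If $n\ge2$, the columns of a generator matrix are nonzero and distinct.
\item Suppose a code has no zero coordinate in a nonempty set $Y$ with $|Y|\ge2\rk(Y)$. Then its projection to some subset of $Y$ is balanced: take a minimal nonempty subset satisfying this inequality.
\end{itemize}

Let $D$ be balanced, let $C=D^\perp$, and let $M$ and $N$ be binary generator matrices of $C$ and $D$. Define
\[P(X)=\det\big(M\operatorname{diag}(X)N^T\big),\qquad Z=\{P=0\}\subseteq\A^E.\]
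By the Cauchy--Binet formula, $P$ is homogeneous of degree $n$ and has degree at most one in each variable. Regard a point of $\PP^1$ as a line in the plane, a finite point $x_j$ being the line spanned by $(x_j,1)$. For $x\in(\PP^1)^E$ put
\[\N_D(x)=\{(\gamma,\delta)\in D\oplus D:(\gamma_j,\delta_j)\in x_j\text{ for all }j\},\]
and define $\N_C(x)$ likewise. For finite $x$, these spaces correspond to the right and left kernels of $M\operatorname{diag}(x)N^T$.

\begin{lem}\label{lem:Z}
\begin{itemize}
\item[(i)] Let $0\ne(\gamma,\delta)\in\N_D(x)$ and $U=\{j:\gamma_j=\delta_j=0\}$. Then
\[\td(x,[\gamma:\delta])\le2\dim D_U-1+|U|,\]
with equality only if $(\gamma,\delta)$ is a generic pair of $D_U$. The right side is $2n-1$ if $U=\emptyset$, and at most $2n-2$ otherwise.
\item[(ii)] If $\td(x)\ge2n-2$, then $\N_D(x)$ and $\N_C(x)$ have dimension at most one.
\item[(iii)] $P$ is irreducible, and the generic points of $Z$ are the quotients $x=\gamma/\delta$ of generic pairs of $D$. At such a point, $\N_C(x)$ is spanned by a generic pair $(\alpha,\beta)$ of $C$, and $\nabla P(x)$ is a nonzero multiple of $\beta\delta$.
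\end{itemize}
\end{lem}
\begin{proof}
Part (i) holds because $[\gamma:\delta]\in\PP(D_U\oplus D_U)$ determines $x_j$ for $j\notin U$. It implies $P\ne0$.

A generic point $x$ of a component of $Z$ has $\td(x)=2n-1$. By (i), every nonzero $(\gamma,\delta)\in\N_D(x)$ is then a generic pair of $D$, and $x=\gamma/\delta$. As generic pairs are conjugate, $Z$ is irreducible and every generic pair gives a generic point of $Z$. The same holds for $C$.

Suppose that $\td(x)\ge2n-2$ and $\dim\N_D(x)\ge2$. Choose $[\gamma:\delta]\in\PP(\N_D(x))$ transcendental over $k(x)$. By (i), $(\gamma,\delta)$ is a generic pair of $D$. Hence $\td(x)=2n-1$ and $\td(x,[\gamma:\delta])\ge2n$, contradicting (i). This proves (ii).

Finally, $M\operatorname{diag}(x)N^T$ has corank one at a generic $x\in Z$. Its adjugate is the product of its right and left kernel vectors, so $\nabla P(x)$ is a nonzero multiple of $\beta\delta$. This vector is nonzero, so $P$ has no repeated factor.
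\end{proof}

Let $x$ be generic on $Z$, and take $\beta,\delta$ over $k(x)$. The corank statement gives
\begin{equation}\label{eq:image}
D+xD=\beta^\perp.
\end{equation}
Up to a scalar, the only linear relation among the differentials $dx_j$ is $\sum_j\beta_j\delta_j\,dx_j=0$. Since squares have zero differential, every $u\in k(x)^E$ satisfies
\begin{equation}\label{eq:trick}
\ip{x}{u^2}=0\ \Longrightarrow\ u^2\propto\beta\delta.
\end{equation}

A \emph{stress} of a generic pair $(\gamma,\delta)$ is a nonzero vector $w$ orthogonal to $\gamma D+\delta D$. This says that $(w\gamma,w\delta)\in\N_C(\gamma/\delta)$. So the stress is unique up to a scalar, equals $\beta/\delta$, and has no zero coordinate.

\subsection{Detecting Self-Duality}

If $D$ is self-dual, its stress is $\one$ and $\ip{\one}{\delta^4}=\ip{\delta}{\delta}^2=0$. We prove the converse by degenerating to a pole of the stress.

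\begin{lem}\label{lem:pole}
Let $D$ be balanced and not self-dual. Then there is a partition $E=U\cup Y$ with $1\le\dim D_U<n$ and $|Y|=2\dim D_U+1$, such that $D_U$ has no zero coordinate in $Y$ and the following holds. For a generic pair $(\gamma_0,\delta_0)$ of $D_U$, the space
\[\Omega=\{w':\ w'|_U=0,\ w'\perp\gamma_0D_U+\delta_0D_U\}\]
has dimension two, and no nonzero element of $\Omega$ is orthogonal to $\gamma_0D+\delta_0D$.
\end{lem}
\begin{proof}
Let $x$ be generic on $Z$, with stress $w$. The point $[w]$ is not defined over $k$. Otherwise we could take $w\in k^E$, and $w\delta\in C$ would give $wD\subseteq C$. The solutions of this last condition form a space defined over $\F_2$, which is a line because its nonzero elements are stresses. As $w$ has no zero coordinate, we would get $w\propto\one$ and $D=C$.

Fix $j\in E$. The $x_l$ with $l\ne j$ are algebraically independent and generate $k(x)$, because $P$ has degree one in $X_j$. Hence for some $i\ne j$, the point $[w]$ is not defined over $K=k(x_l:l\ne i,j)$.

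Consider the pairs in $D\oplus D$ over $K$ whose $l$-th component lies in $x_l$ for all $l\ne i,j$. They form a space of dimension exactly two, since a larger dimension would force $P=0$. Projection to the $i$-th component maps this space bijectively to $K^2$, since over $K(x_i)$ its image contains $(x_i,1)$. Denote the inverse map by $\tau\mapsto(\gamma,\delta)(\tau)$, and define $(\alpha,\beta)(\tau)$ for $C$ in the same way. At $\tau=(x_i,1)$ these pairs span $\N_D(x)$ and $\N_C(x)$. Therefore
\[(\alpha_l,\beta_l)(\tau)=w_l(\tau)\,(\gamma_l,\delta_l)(\tau)\qquad(l\in E)\]
for rational functions $w_l$ on $\PP^1$, not all constant. Let $\tau_0$ be a pole of some $w_l$. All entries are linear in $\tau$, so
\[(\gamma_l,\delta_l)(\tau_0)=0\ne(\alpha_l,\beta_l)(\tau_0).\]

Specializing $x_i$ to $\tau_0$ turns $x$ into a point $x^0\in(\PP^1)^E$ with $\td(x^0)=2n-2$. By Lemma~\ref{lem:Z}(ii), $\N_D(x^0)$ is spanned by $(\gamma_0,\delta_0)=(\gamma,\delta)(\tau_0)$, and $\N_C(x^0)$ is spanned by $(\alpha,\beta)(\tau_0)$. Let $U\ni l$ be the zero set of $(\gamma_0,\delta_0)$, and let $Y=E\setminus U$. Equality holds in Lemma~\ref{lem:Z}(i). So $(\gamma_0,\delta_0)$ is a generic pair of $D_U$, and $|Y|=2\dim D_U+1$.

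If $\xi,\eta\in D_U$ and $\gamma_0\xi+\delta_0\eta=0$, then $(\eta,\xi)\in\N_D(x^0)$. Thus $\gamma_0D_U+\delta_0D_U$ has dimension $2\dim D_U-1$, and $\dim\Omega=2$. If a nonzero $w'\in\Omega$ were orthogonal to $\gamma_0D+\delta_0D$, then $(w'\gamma_0,w'\delta_0)$ would be a nonzero element of $\N_C(x^0)$ vanishing at $l$. There is no such element.
\end{proof}

The weight $\chi$ in the next statement is needed for the induction.

\begin{prop}\label{prop:selfdual}
Let $D$ be balanced, let $(\gamma,\delta)$ be a generic pair with stress $w$, and let $\chi\in\F_2^E$ have at most one zero coordinate. If $\ip{w}{\chi\delta^4}=0$, then $D$ is self-dual and $\chi=\one$.
\end{prop}
\begin{proof}
If $D$ is self-dual and $\chi_p=0$, then $\ip{\one}{\chi\delta^4}=\delta_p^4\ne0$. This settles the self-dual case, which includes $n=1$. We argue by induction on $n$ and suppose that $D$ is not self-dual. Take $U,Y,\gamma_0,\delta_0,\Omega$ from Lemma~\ref{lem:pole}, and let $K$ be the field generated over $k$ by $\gamma_0,\delta_0$.

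\emph{Step 1: the limit of the stress.} Let $(\gamma_1,\delta_1)\in D\oplus D$ have indeterminate coordinates over $K$, and let $\epsilon$ be another indeterminate. We may take
\[(\gamma,\delta)=(\gamma_0,\delta_0)+\epsilon(\gamma_1,\delta_1).\]
Scale $w$ so that $w|_Y$ and $\epsilon w|_U$ are regular at $\epsilon=0$ and do not both vanish there. Let $w_0$ be the value of $w|_Y$ at $\epsilon=0$, extended by zero. Then $w_0\ne0$. Otherwise the value of $\epsilon w|_U$ would be a stress of $(\gamma_1,\delta_1)$ supported on $U$.

For $\xi,\eta\in D_U$, the equation $\ip{w}{\gamma\xi+\delta\eta}=0$ reads
\begin{equation}\label{eq:first}
\ip{w}{\gamma_0\xi+\delta_0\eta}=\epsilon\ip{w}{\gamma_1\xi+\delta_1\eta},
\end{equation}
and involves only $w|_Y$. Hence $w_0\in\Omega$. Taking $(\xi,\eta)=(\delta_0,\gamma_0)$ shows that $w_0$ is annihilated by
\[\Lambda(\gamma_1,\delta_1)\triangleq\ip{\,\cdot\,}{\gamma_1\delta_0+\delta_1\gamma_0}\in\Omega^*.\]
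By Lemma~\ref{lem:pole}, the linear map $\Lambda:D\oplus D\to\Omega^*$ is onto. So $[w_0]\in\PP(\Omega)$ is transcendental over $K$.

\emph{Step 2: the first two orders.} By hypothesis,
\[\ip{w}{\chi\delta_0^4}=\epsilon^4\ip{w}{\chi\delta_1^4}=O(\epsilon^3).\]
Thus $\chi\delta_0^4$ is orthogonal to $w_0$, and hence to all of $\Omega$. This means that
\begin{equation}\label{eq:rep}
\chi\delta_0^4=\gamma_0\xi+\delta_0\eta
\end{equation}
for some $\xi,\eta\in D_U$ over $K$. Now \eqref{eq:first} shows that $w_0$ is also annihilated by $\Lambda'(\gamma_1,\delta_1)\triangleq\ip{\,\cdot\,}{\gamma_1\xi+\delta_1\eta}$.

In a basis of $\Omega^*$, write $\Lambda=(f_1,f_2)$ and $\Lambda'=(g_1,g_2)$. Then $f_1g_2=f_2g_1$, and the linear forms $f_1,f_2$ are independent. So $\Lambda'=\kappa\Lambda$ with $\kappa\in K$. Replacing $(\xi,\eta)$ by $(\xi+\kappa\delta_0,\eta+\kappa\gamma_0)$ preserves \eqref{eq:rep} and gives
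\begin{equation}\label{eq:orth}
\Omega\perp\xi D+\eta D.
\end{equation}

\emph{Step 3: the induction.} Choose $Y_1\subseteq Y$ such that $D_1=D_U|_{Y_1}$ is balanced. The stress of $(\gamma_0,\delta_0)|_{Y_1}$, extended by zero, lies in $\Omega$ and so is orthogonal to $\chi\delta_0^4$. By induction, $D_1$ is self-dual and $\chi=1$ on $Y_1$. In particular, $\Omega$ contains the indicator vector of $Y_1$.

This vector is not orthogonal to $\gamma_0D+\delta_0D$. Hence there is a binary $c\in D$ for which $\ell(u)=\sum_{j\in Y_1}c_ju_j$ is a nonzero linear form on $D_1$. By \eqref{eq:orth}, $\ell(\xi)=\ell(\eta)=0$. Append $\ell$ to $D_1$ as a new coordinate $p$, and extend $\gamma_0,\delta_0,\xi,\eta$ accordingly. On $Y_1\cup\{p\}$ we then have
\[\chi'\delta_0^4=\gamma_0\xi+\delta_0\eta,\qquad\text{where }\chi'=1\text{ on }Y_1\text{ and }\chi'_p=0.\]
Fix $j\in Y_1$. The set $(Y_1\setminus\{j\})\cup\{p\}$ has $2\dim D_1$ elements, so it has a subset $Y_2$ on which the extended code is balanced. No proper subset of $Y_1$ has this property, so $p\in Y_2$. The stress on $Y_2$ is orthogonal to $\chi'\delta_0^4$. This contradicts the induction hypothesis, since the code on $Y_2$ has dimension at most $\dim D_1<n$.
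\end{proof}

\section{Lower bound for large $m$}\label{sec:lower}

\subsection{The Cover Attached to a Balanced Code}

Keep the notation of Section~\ref{sec:bal}, and consider
\[\phi_M:\A^{2n}\to\A^{2n},\qquad x\mapsto(a,b)=(Mx,Mx^3).\]
Its differential is $u\mapsto(Mu,M(x^2u))$, with determinant $P(x^2)=P(x)^2$. So $\phi_M$ is \'etale exactly off $Z$. By B\'ezout's inequality, its generic fiber has at most $3^n$ points. For $n=1$, this fiber is described by $x=(az,az+a)$ with
\begin{equation}\label{eq:AS}
z^2+z=1+b/a^3.
\end{equation}

\begin{lem}\label{lem:2trans}
The absolute Galois group of $k(a,b)$ acts doubly transitively on the generic fiber of $\phi_M$.
\end{lem}
\begin{proof}
For $n=1$ this follows from \eqref{eq:AS}. Let $n\ge2$, and let $x\ne x'$ be points of the fiber. Then $u=x+x'$ and $c=x^3+x'^3$ lie in $D$. Let $U\ne E$ be the zero set of $u$. The vector $c$ also vanishes on $U$. For $j\notin U$, the element $z_j=x_j/u_j$ satisfies
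\[z_j^2+z_j=1+c_j/u_j^3.\]
Therefore $2n=\td(x,x')\le2\dim D_U+|U|$. Since $D$ is balanced, $U=\emptyset$ and $(u,c)$ is a generic point of $D\oplus D$.

The $u_j$ are pairwise nonproportional linear forms on $D$. So every nonempty sum of the right-hand sides above has a pole of order three, and the $2n$ Artin--Schreier extensions of $k(u,c)$ are linearly disjoint. Hence all pairs $(x,x')$ are conjugate over $k$. Such a conjugation fixes $(a,b)=\phi_M(x)$.
\end{proof}

In the next two lemmas $n\ge2$, the point $x=\alpha/\beta=\gamma/\delta$ is generic on $Z$, and $s=\phi_M(x)$. We write $\alpha=M^T\tilde\alpha$ and $\beta=M^T\tilde\beta$, and work in an algebraically closed field containing $k(x)$.

\begin{lem}\label{lem:fold}
\begin{itemize}
\item[(i)] The point $x$ is isolated in the fiber over $s$ and has multiplicity two. Hence the closure $\Delta_M$ of $\phi_M(Z)$ is an irreducible hypersurface.
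\item[(ii)] If $h$ is the irreducible equation of $\Delta_M$, then
\[(\nabla_ah,\nabla_bh)(s)=\mu\big((\tilde\alpha+\nu\tilde\beta)^2,\tilde\beta^2\big)\]
for scalars $\mu\ne0$ and $\nu$, where $\nu=0$ unless $C$ is self-dual.
\end{itemize}
\end{lem}
\begin{proof}
We first show that $\Theta\triangleq\ip{x}{\beta^2\delta^4}$ is nonzero. Otherwise \eqref{eq:trick} gives $\beta\delta^3\propto\one$. As $(\delta,\gamma)$ is also a generic pair, we get $\alpha\gamma^3\propto\one$ as well. Then $x^4\propto\one$, contradicting $\td(x)=2n-1>1$.

The kernel of the differential at $x$ is spanned by $\delta^2$. For any vector $y$, the point $x(\tau)=x+\tau\delta^2+\tau^2y$ satisfies
\begin{equation}\label{eq:jet}
\phi_M(x(\tau))\equiv s+\tau^2\big(My,\,M(x^2y+x\delta^4)\big)\pmod{\tau^3}.
\end{equation}
The coefficient of $\tau^2$ pairs with $(\tilde\alpha^2,\tilde\beta^2)$ to give $\Theta$, so it never vanishes. This proves (i).

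Put $A=M^T\nabla_ah(s)$ and $B=M^T\nabla_bh(s)$. These vectors lie in $C$, and they are not both zero because $s$ is generic on $\Delta_M$. Since $P$ divides $h\circ\phi_M$, the chain rule gives
\[A+x^2B=\lambda\beta\delta\]
for some scalar $\lambda$. Pairing with $\delta^2$ gives
\[\lambda\ip{\beta/\delta}{\delta^4}=\ip{A}{\delta^2}+\ip{B}{\gamma^2}=0.\]
If $C$ is not self-dual, Proposition~\ref{prop:selfdual} forces $\lambda=0$. Then $(A,B)$ lies in $\N_C(x^2)$, which is spanned by $(\alpha^2,\beta^2)$, and (ii) follows.

Now let $C=D$, and normalize $\beta=\delta$. Then $(A+\lambda\beta^2,B)=\mu(\alpha^2,\beta^2)$ for some $\mu$, and it remains to show that $\mu\ne0$. By \eqref{eq:image} there is $\delta'\in D$ over $k(x)$ with $\delta^3+x\delta'\in D$. Put
\[\Theta'=\ip{\delta^3}{\delta'}=\ip{x}{\delta'^2}.\]
If $\Theta'=0$, then \eqref{eq:trick} gives $\delta'\propto\delta$, so $\delta^3\in D$. As $\delta$ is generic, polarization shows that $D$ is closed under products. Then $D$ is spanned by words with disjoint supports and has two equal coordinates, which is impossible for $n\ge2$. Thus $\Theta'\ne0$.

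Choose $y$ with $\ip{\delta^2}{y}=\Theta'$. By \eqref{eq:image} there is $\delta''\in D$ with $y\delta+\delta^2\delta'+x\delta''\in D$. Then $x(\tau)(\delta+\tau\delta'+\tau^2\delta'')\in D$ modulo $\tau^3$. So $P(x(\tau))$, and with it $h(\phi_M(x(\tau)))$, vanishes modulo $\tau^3$. By \eqref{eq:jet},
\[0=\ip{A}{y}+\ip{B}{x^2y+x\delta^4}=\lambda\Theta'+\mu\Theta.\]
Since $\Theta'\neq0$ and $(\lambda,\mu)\ne(0,0)$, we have $\mu\ne0$.
\end{proof}

\begin{lem}\label{lem:unique}
Let $M'$ be any binary $n\times2n$ matrix generating a balanced code $C'$ of dimension $n$, and let $Z'$ be the associated hypersurface.
\begin{itemize}
\item[(i)] $\phi_{M'}$ is finite over a neighborhood of the generic point of $\Delta_M$.
\item[(ii)] If $x'\in Z'$ and $\phi_{M'}(x')=s$, then $(M',x')=(M,x)$ up to a permutation of the columns.
\end{itemize}
\end{lem}
\begin{proof}
(i) Through $\phi_{M'}$, the field $k(X)$ is algebraic over $k(a,b)$. Choose a nonzero $g\in k[a,b]$ such that all $X_j$ are integral over $k[a,b][1/g]$. Suppose that some $X_j$ is not integral over the local ring of $\A^{2n}$ along $\Delta_M$. Then a valuation ring $\mathcal R$ of $k(X)$ dominates this local ring and omits $X_j$.

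Let $\ell$ be the $j$-th column of $M'$. For $c\in k$, replace $X_j$ by $X_j+cX_j^{-2}$. The new point still has a coordinate outside $\mathcal R$. Its image has coordinates in $\mathcal R$ and reduces to $s+(0,c\ell)$. Hence $g(s+(0,c\ell))=0$ for all $c$. The irreducible set $\Delta_M+(0,k\ell)$ is therefore not dense, so it equals $\Delta_M$. It follows that $\ip{\nabla_bh(s)}{\ell}=0$. By Lemma~\ref{lem:fold}, $\ip{\tilde\beta}{\ell}=0$, which is false because $\tilde\beta$ is generic.

(ii) Since $\td(s)=2n-1$, the point $x'$ is generic on $Z'$ and $\Delta_{M'}=\Delta_M$. Apply Lemma~\ref{lem:fold}(ii) to both points. After scaling,
\[\tilde\beta'=\tilde\beta,\qquad\tilde\alpha'=\tilde\alpha+\kappa\tilde\beta,\]
where $\kappa=0$ unless $C$ or $C'$ is self-dual. By symmetry we may assume that $\kappa=0$ or $C'$ is self-dual. In either case $\kappa M'\one=0$. The equation $Mx=M'x'$ now becomes
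\[\sum_{\ell\text{ column of }M}\frac{\ip{\ell}{\tilde\alpha}}{\ip{\ell}{\tilde\beta}}\,\ell=\sum_{\ell\text{ column of }M'}\frac{\ip{\ell}{\tilde\alpha}}{\ip{\ell}{\tilde\beta}}\,\ell.\]
As $[\tilde\alpha:\tilde\beta]$ is generic, this is an identity of rational functions. Comparing poles shows that $M$ and $M'$ have the same columns. After reordering, $M'=M$ and $x'=x+\kappa\one$.

If $\kappa\ne0$, then $Mx'^3=Mx^3$ gives $a^2=\kappa a$, so every coordinate of $a=Mx$ is $0$ or $\kappa$. Since $n\ge2$, a nonzero linear form then vanishes on $Z$. This contradicts the irreducibility of $P$, which has degree $n$.
\end{proof}

\subsection{The Joint Galois Group}

We regard $t$ syndromes as a point $s=(a,b)\in\A^{2t}$, or as the linear map $u\mapsto(\ip{u}{a},\ip{u}{b})$ on $\F_2^t$. Fix a basis of each nonzero subspace $L\subseteq\F_2^t$, so that $s|_L\in\A^{2\dim L}$.

A \emph{pattern} is a pair $\pi=(L,M)$, where $n=\dim L$ and $M$ is a binary $n\times2n$ matrix generating a balanced code of dimension $n$. We take $M$ up to the order of its columns. For generic $s\in\A^{2t}$, let $\Phi_\pi$ be the set of solutions of $\phi_M(x)=s|_L$ in an algebraic closure of $k(s)$, and put $d_\pi=|\Phi_\pi|\le3^t$.

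\begin{thm}\label{thm:galois}
Every $d_\pi$ is at least $2$, and the absolute Galois group of $k(s)$ acts on the sets $\Phi_\pi$ as the full product $\prod_\pi\operatorname{Sym}(\Phi_\pi)$.
\end{thm}
\begin{proof}
For $n=1$ put $\Delta_M=\{a=0\}$. For each pattern $\pi=(L,M)$, let $\Delta_\pi\subset\A^{2t}$ be the preimage of $\Delta_M$ under $s\mapsto s|_L$, and let $I_\pi$ be an inertia group along $\Delta_\pi$.

The group $I_\pi$ acts on $\Phi_\pi$ as the group generated by one transposition. For $n=1$ this follows from the pole of order three in \eqref{eq:AS}. For $n\ge2$, the cover is finite over the generic point of $\Delta_\pi$ by Lemma~\ref{lem:unique}(i). By Lemmas~\ref{lem:fold}(i) and~\ref{lem:unique}(ii), the geometric fiber there has one point of multiplicity two and is otherwise reduced. Over the strict henselization, the cover therefore splits into trivial sheets and one regular local ring of rank two. That ring is a domain, so $I_\pi$ exchanges its two points.

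Next let $\pi'=(L',M')\ne\pi$ with $\dim L'\le\dim L$. We claim that $I_\pi$ acts trivially on $\Phi_{\pi'}$. If $L'=L$, then $n\ge2$, and Lemma~\ref{lem:unique} shows that the cover for $\pi'$ is finite and \'etale over the generic point of $\Delta_\pi$.

If $L'\ne L$, it suffices to show that $s\mapsto s|_{L'}$ is dominant on $\Delta_\pi$. Otherwise the equation of $\Delta_\pi$ is a polynomial in $s|_{L'}$, so its gradient lies in $L'\oplus L'$. By Lemma~\ref{lem:fold}(ii), the $b$-part of this gradient lies in no proper binary subspace of $L$. For $n=1$, the same is true of the $a$-part. Thus $L\subseteq L'$, a contradiction.

Order the patterns by nondecreasing $\dim L$. The elements acting trivially on all sets preceding $\Phi_\pi$ form a normal subgroup, which induces a transposition on $\Phi_\pi$. By Lemma~\ref{lem:2trans} it induces every transposition, and hence $\operatorname{Sym}(\Phi_\pi)$. The theorem follows by induction along the order.
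\end{proof}

\subsection{Counting Uncovered Tuples}

\begin{thm}\label{thm:lower}
Let $t\ge1$, $p=4^{t^2}$ and $m\ge10t\,3^tp$. Then at least $\frac12\,3^{-p}q^{2t}$ ordered $t$-tuples of syndromes lie in the span of no $2t$ columns. In particular, $\rho_t(\BCH(2,m))\ge2t+1$.
\end{thm}
\begin{proof}
A tuple covered by $2t$ columns has the form $s=(Ax,Ax^3)$, with $x\in F^{2t}$ and $A$ one of the $p$ binary $t\times2t$ matrices. View the columns of $A$ as linear forms on $\F_2^t$. For each $A$, fix a minimal nonzero subspace $L$ on which at most $2\dim L$ columns are nonzero, and put $n=\dim L$.

If fewer than $2n$ columns are nonzero on $L$, then $A$ covers at most $q^{2t-1}$ tuples. Otherwise these columns, restricted to $L$, form an $n\times2n$ matrix $M$. By minimality, $M$ has rank $n$. If a nonempty proper set $U$ of its columns has rank less than $n$, minimality applied to their common kernel gives $2n-|U|>2(n-\rk(U))$. So $\pi=(L,M)$ is a pattern. Let $\mathcal P$ be the set of the at most $p$ patterns obtained in this way.

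For $\pi=(L,M)\in\mathcal P$ and $s\in F^{2t}$, define
\[N_\pi(s)=\big|\{x\in F^{2n}:\phi_M(x)=s|_L,\ P(x)\ne0\}\big|.\]
The map $\phi_M$ is \'etale at these points, so $N_\pi(s)\le d_\pi$. Also $|Z(F)|\le tq^{2n-1}$. Hence, if $T$ is the number of $s$ with $N_\pi(s)=0$ for all $\pi\in\mathcal P$, at least $T-tp\,q^{2t-1}$ tuples are uncovered.

Let $\mathbf r=(r_\pi)_{\pi\in\mathcal P}$ with $0\le r_\pi\le d_\pi$. Let $V_{\mathbf r}$ be the variety whose points consist of $s$ together with, for each $\pi$, an ordered list of $r_\pi$ distinct solutions of $\phi_M(x)=s|_L$, $P(x)\ne0$. Inclusion--exclusion gives
\[T=\sum_{\mathbf r}|V_{\mathbf r}(F)|\prod_\pi\frac{(-1)^{r_\pi}}{r_\pi!}.\]
The variety $V_{\mathbf r}$ is defined over $\F_2$ and is \'etale over $\A^{2t}$. By Theorem~\ref{thm:galois}, its generic fiber is a single Galois orbit. So $V_{\mathbf r}$ is absolutely irreducible of dimension $2t$.

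Put $R=t3^tp$ and $\Gamma=3^R$, so that $q\ge\Gamma^6$. The closure $\overline V_{\mathbf r}$ is a component of a variety defined by linear equations and at most $R$ cubics, so its degree is at most $\Gamma$. The diagonals of an \'etale fiber product are open and closed. Hence $\overline V_{\mathbf r}\setminus V_{\mathbf r}$ is cut out by the product of the polynomials $P(x)$, which has degree at most $R$. It therefore has at most $R\Gamma q^{2t-1}$ points over $F$. By Lemma~\ref{lem:CM},
\[\big||V_{\mathbf r}(F)|-q^{2t}\big|\le\Gamma^2q^{2t-1/2}+(5\Gamma^{13/3}+R\Gamma)q^{2t-1}\le2q^{2t}/\Gamma.\]
For $d\ge2$ we have $\sum_{r=0}^d(-1)^r/r!\ge1/3$ and $\sum_{r=0}^d1/r!<3$. The proportion of uncovered tuples is thus at least
\[3^{-p}-2\cdot3^p/\Gamma-tp/q\ge\tfrac12\,3^{-p},\]
where we used $R\ge3p$ and $p\ge4$.
\end{proof}

\section{Upper bound for all $m$}\label{sec:upper}

As in \cite{XY}, we let all syndromes share one column. Instead of fixing a basis of the syndrome space in advance, we choose it after that column. For a subspace $S\subseteq F^2$ of dimension $t$ and $x\in F$, put
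\[G_x=\{s\in S:s+\vv(x)\in\Sigma\}.\]
If $G_x$ spans a subspace $S_0$, choosing a basis inside $G_x$ shows that $\rho(S_0)\le2\dim S_0+1$.

\begin{lem}\label{lem:mean}
Let $\theta=1$ for odd $m$, $\theta=5$ for $m=6$, and $\theta=1+\sqrt q$ for the other even $m$. Then
\[\frac1q\sum_{x\in F}|G_x|\ge2^{t-1}+\frac12-\frac{(2^t-1)\theta}{q}.\]
Consequently $\rho_t\le2t+1$ if $m$ is odd, and also if $m$ is even and $t<m/2$.
\end{lem}
\begin{proof}
The zero vector lies in every $G_x$. By Lemma~\ref{lem:trace}, any other $s\in S$ lies either in every $G_x$ or in exactly $\frac12\big(q-2+\sum_y\psi(cy^3)\big)$ of them, with $c\ne0$. By Lemma~\ref{lem:sums}(ii), this number is at least $q/2-\theta$, which proves the inequality.

If $2(2^t-1)\theta<q$, some $G_x$ contains more than half of $S$ and so spans $S$. This condition holds for odd $m$ when $t<m$, and for even $m$ when $t<m/2$. For $t\ge m$ we use $\rho_t\le2m$.
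\end{proof}

\begin{lem}\label{lem:extend}
Let $S_0\subseteq S$, with $\dim S_0\ge m/2$ and $\rho(S_0)\le2\dim S_0+1$. Then $\rho(S)\le2\dim S+1$.
\end{lem}
\begin{proof}
We may assume that $\dim S=\dim S_0+1$. The space $S_0$ lies in the span $V$ of $r=\min\{2\dim S_0+1,2m\}\ge m+1$ independent columns. It suffices to show that every coset $s+V$ meets $\Sigma$.

Suppose that $s+V$ does not, and let $V'=V+\F_2s$. Put $W(f)=\sum_x\psi(\ip{f}{\vv(x)})$, and take orthogonal complements with respect to the trace form. Then $\sum_{f\in V^\perp}\psi(\ip{f}{s})W(f)^2=0$. By Lemma~\ref{lem:sums}(i),
\[q^2\le\sum_{f\in V'^\perp}W(f)^2=\sum_{f\in V^\perp\setminus V'^\perp}W(f)^2\le4q\cdot2^{2m-r-1}\le q^2.\]
Thus $r=m+1$, and $W$ vanishes on $V'^\perp\setminus\{0\}$. The number of $x\in F$ with $\vv(x)\in V'$ is then $q/|V'^\perp|=4$. But there are at least $r+1>4$ such $x$.
\end{proof}

The boundary case $m=2t$, where the exception occurs, needs a separate argument.

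\begin{lem}\label{lem:boundary}
If $m=2t\ge6$, then $\rho_t\le2t+1$.
\end{lem}
\begin{proof}
Suppose that $\dim S=t$ and $\rho(S)>2t+1$. Put $Q=|S|=\sqrt q$. Since $\rho_{t-1}\le2t-1$, we have $S\cap\Sigma=\{0\}$, and in particular $G_0=\{0\}$. Each $G_x$ lies in a hyperplane $H_x$ of $S$. Call $(x,s)$ a \emph{defect} if $s\in H_x\setminus G_x$. By Lemma~\ref{lem:mean} there are at most $(Q-1)\theta-q/2<q/2$ defects. For $m=6$ this bound equals $3$, so all defects have $x=0$.

\emph{Case 1: $S\not\subseteq\{0\}\times F$.} Take nonzero $s_i=(a_i,b_i)\in S$ with $s_1+s_2+s_3=0$ and $a_1\ne0$. Put $c_i=a_i^3+b_i\ne0$ and $f=\sum_ic_i/(X+a_i)^3$. If the $a_i$ are all nonzero, then $f$ has three poles. Otherwise it has the two poles $0$ and $a_1$. By Lemma~\ref{lem:trace}, $\tr f(x)=0$ whenever $x$ is not a pole and no $(x,s_i)$ is a defect.

Let $Q\ge16$. By averaging, we can choose $s_1$ in at most $Q$ defects, and then $\{s_2,s_3\}$ in at most $Q^2/(Q-2)\le Q+3$ defects. Lemma~\ref{lem:sums}(iii) gives $Q^2-3-2(2Q+3)\le1+10Q$, which is false.

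Let $Q=8$. If $f$ has two poles, Lemma~\ref{lem:sums}(iii) gives $62\le49$. So the $a_i$ are distinct and nonzero. For $j\in\{5,9\}$,
\[\sum_{x:\,s_i\notin G_x}x^j=a_i^j+\sum_{y\ne0}\tr(c_i/y^3)(y+a_i)^j=a_i^j,\]
because none of the exponents $0,1,4,5,8,9$ is congruent to some $3\cdot2^l$ modulo $63$. For every $x\ne0$, an even number of the $s_i$ lie outside $G_x$. Hence $a_1^j+a_2^j+(a_1+a_2)^j=0$ for $j=5,9$. This gives $(a_1/a_2)^3=(a_1/a_2)^7=1$, so $a_1=a_2$, a contradiction.

\emph{Case 2: $S=\{0\}\times B$.} Identify $S$ with $B$. For $x\ne0$, the set $G_x=\{b\in B:\tr(b/x^3)=0\}$ is a hyperplane. The map $y\mapsto xy(x+y)$ is additive with kernel $\{0,x\}$. It sends the $t$-dimensional space $U_x=\{y:xy(x+y)\in B\}$ onto $G_x$.

We have $(0,xy(x+y))=\vv(x)+\vv(y)+\vv(x+y)$. So for each nonzero $y\in U_x$, the space $G_x$ is covered by $2t-1$ columns including $\vv(y)$. An element of $G_y\setminus G_x$ would cost only two more columns. Therefore $G_y=G_x$.

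Partition $F^*$ into classes according to $G_x$. The sum of the squares of the class sizes is
\[\frac1Q\sum_{b\in B}\Big(\sum_{x\ne0}\psi(b/x^3)\Big)^2\le\frac{(q-1)^2+(Q-1)(2Q+1)^2}{Q}<(Q+4)(q-1).\]
So some class has at most $Q+3$ elements. Its size is divisible by $3$, and hence is less than $3Q/2-1$. Two distinct $t$-dimensional spaces together contain at least $3Q/2-1$ nonzero vectors. Thus all $x$ in this class have the same space $U_x=U$ and the same hyperplane $G_x=H$.

For each nonzero $x\in U$, the map $y\mapsto xy(x+y)$ sends $U$ onto $H$. So for every nonzero linear form $\lambda$ on $H$, the alternating form $\lambda(xy(x+y))$ on $U$ is nondegenerate. Then $t$ is even, and the Pfaffian is a form of degree $t/2$ in $t-1$ variables with no nontrivial zero over $\F_2$. The Chevalley--Warning theorem gives $t-1\le t/2$, an instance of Nyberg's bound \cite{Nyberg}. This contradicts $t\ge3$.
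\end{proof}

\begin{thm}\label{thm:upper}
If $t\ge1$, $m\ge3$ and $(t,m)\ne(2,4)$, then $\rho_t(\BCH(2,m))\le2t+1$.
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:mean} and~\ref{lem:boundary}, we may assume that $m$ is even and $t>m/2$. Given $S$ of dimension $t$, apply Lemma~\ref{lem:mean} to a subspace of dimension $m/2+1$. With $Q=\sqrt q\ge4$, the mean of $|G_x|$ is at least
\[Q+\frac12-\frac{(2Q-1)(Q+1)}{Q^2}>Q-\frac74>\frac Q2.\]
So some $G_x$ spans a space $S_0$ of dimension at least $m/2$, and Lemma~\ref{lem:extend} applies.
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} together give our main result.

\begin{cor}\label{cor:main}
If $t\ge1$ and $m\ge10t\,3^t4^{t^2}$, then $\rho_t(\BCH(2,m))=2t+1$.
\end{cor}

\section{Conclusion}\label{sec:con}

For every fixed $t$, the $t$-th GCR of $\BCH(2,m)$ equals $2t+1$ for all large $m$, of either parity. The value $2t+1$ is exceeded only at $(t,m)=(2,4)$.

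Equality requires some lower bound on $m$, since $\rho_t\le2m$. Our threshold is very large, however, and we do not determine the least one. In particular, for $t\ge4$ we do not decide between $2t$ and $2t+1$ in the range $t(2t-1)\le m<10t\,3^t4^{t^2}$. We also prove nothing here about three or more errors. It is natural to ask whether $\rho_t(\BCH(e,m))=et+1$ when $t$ is large in terms of $e$ and $m$ is large in terms of both. Another question is whether the method of Section~\ref{sec:lower} resolves the analogous ambiguity for binary Melas codes \cite{LX}.

\end{document}
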